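\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue,linktocpage]{hyperref}

\newcommand{\EX}{\mathbf{EX}}
\newcommand{\REX}{R\,\mathbf{EX}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\Cinfty}{\mathbf{C}\mathrm{at}_{\infty}}
\newcommand{\Exit}{\mathbf{E}\mathrm{xit}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Lk}{Lk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
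\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Linked spaces and mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linked space is a span $M\leftarrow L\to N$ consisting of a fibration and a cofibration, or a system of such spans over a poset of depth $1$. The main theorem of Tetik's \emph{Linked spaces and exit paths} says that an explicit exit path construction embeds linked spaces fully faithfully into $\infty$-categories. We give a short proof from textbook facts: the construction is equivalent to the double mapping cylinder, and a map out of a cylinder is a map of spans. We also correct the statement. The simplicial set of exit paths need not be a quasi-category, so its inner horns have to be filled, and the source of a map has to satisfy mild conditions. For linked $\infty$-groupoids we show that these conditions are necessary and sufficient. The same method gives the comparison with exit paths in conically smooth spaces.
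\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular space with two strata is commonly described by three ordinary spaces: the lower stratum $M$, the upper stratum $N$, and a link $L$ which records how $N$ approaches $M$. It can also be described by its exit path $\infty$-category (EPC), whose morphisms are paths that may pass from $M$ to $N$ but never back \cite[\S A.6]{HA}. This paper gives a short way of comparing the two descriptions.

Following Tetik \cite{T}, a span $S=(M\xleftarrow{\pi}L\xrightarrow{\iota}N)$ is a \emph{linked space} if $\pi$ is a fibration and $\iota$ a cofibration. Over a general poset of depth $1$ there is one such span for each relation $p<q$. Tetik builds a simplicial set $\EX(S)$ from $M\amalg N$ by adjoining the simplices of $N$ that begin in $L$, now regarded as beginning in $M$. The main theorem of that paper, \cite[Theorem 6.14]{T}, states that $\EX$ is fully faithful as a functor to $\Cinfty$. That is, strictly commuting maps of spans account, up to homotopy, for all functors between EPCs.

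\subsection{Main results}

We first recall the existing approaches. The proof in \cite{T} deforms an arbitrary functor to one induced by a map of spans, through a concatenation of explicit homotopies. It then repeats this with parameters and concludes by an induction on homotopy groups.

A second route, pointed out in a footnote of \cite{T}, passes through the general theory of stratified homotopy types. Barwick, Glasman and Haine \cite[Theorem 2.7.4]{BGH} identify $\infty$-categories that are conservative over a poset with diagrams of strata and links. They rely on the equivalence between quasi-categories and complete Segal spaces. Waas \cite[\S 2.2]{W} presents this identification by a Quillen equivalence. That rests on the comparison of links by Douteau and Waas \cite{DW}, which uses stratified realisation and approximation theorems. Over $\{0<1\}$ one could also invoke the equivalence between correspondences and bifibrations of Ayala and Francis \cite[\S 4.1]{AF}; see also Stevenson \cite[Theorem 4.42]{S18}.

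Our proof uses none of these results and does not deform any functor. Call a linked space \emph{refined} if its strata are connected and its links are non-empty. Call it \emph{cofibrant} if its strata and links have CW homotopy type and the links entering any one stratum are jointly a cofibration; the last condition is automatic for a single span. Let $\LS$ be the $\infty$-category of refined cofibrant linked spaces over all posets of depth at most $1$, and let $R$ be the functor which freely fills inner horns.

\begin{theorem*}[\ref{main}]
The exit path construction defines a fully faithful functor
\[
  \REX\colon\LS\hookrightarrow\Cinfty .
\]
The same holds for linked $\infty$-groupoids.
\end{theorem*}

The hypotheses are needed only for the source of a map, and refinedness can be dropped if one remembers the map of posets. The proof has three steps.
\begin{enumerate}
\item Filling inner horns does not change the homotopy types of strata and links (Proposition \ref{horns}).
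\item Hence $\EX(S)$ is equivalent to the double mapping cylinder $\Cyl(S)=M\cup(L\times\Delta^1)\cup N$, since both have strata $M$, $N$ and link $L$ (Lemma \ref{cylinder}).
\item A map out of $\Cyl(S)$ is a map of spans out of $S$. Spaces of such maps are homotopy invariant in the target, because $\pi$ is a fibration and $\iota$ a cofibration (Theorem \ref{main}).
\end{enumerate}
All posets and all maps between them are treated at once. The cylinder also removes the need for the elongation and collapse maps in the proof of Tetik's second result, \cite[Theorem 5.1]{T}.

\begin{theorem*}[\ref{css}]
If $X$ is a conically smooth space over a poset of depth $1$, with associated linked space $S_X$, then $\REX(S_X)\simeq\Exit(X)$.
\end{theorem*}

The ingredients have precedents, although we prove all that we use beyond the facts listed in the conventions. The adjunction between cylinders and links appears in \cite{AF,S18,W}. Step (1) is a special case of results in \cite{DW}, and the colimit-preserving model of the link that we use for it is found in \cite{S18} and \cite[Construction 2.2.4]{W}. We observe that in depth $1$ the comparison of this model with the usual link amounts to the theorem of Cegarra--Remedios \cite{CR} and Joyal--Tierney on the diagonal and codiagonal of a bisimplicial set. Our proof of it (Lemma \ref{twolinks}) is a shortened variant of Stevenson's \cite{S12}. Step (3) is the usual Reedy argument. The constant exit loops and the computation of the link of $\EX(S)$ are due to Tetik \cite[\S 4]{T}. The terms `refined' and `diagrammatic equivalence' are taken from \cite{W}.

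\subsection{Counterexamples}\label{counter}

In \cite{T} the theorem is stated without $R$ and for all linked spaces, and in that form it is not correct. First, contrary to \cite[Theorem 3.9]{T}, the simplicial set $\EX(S)$ fails to be a quasi-category as soon as a fibre of $\pi$ contains a non-constant path (Example \ref{notquasi}). The $\infty$-category it presents is $\REX(S)$. Whenever the simplicial sets involved are quasi-categories, $R$ can be omitted (Remark \ref{omit}).

Second, none of the hypotheses can be deleted. Write $\ast_P$ for the linked space over $P$ whose strata and links are points, so that $\EX(\ast_P)=P$, and let $V$ be the poset $\{a<c>b\}$.
\begin{itemize}
\item Let $S=(\{0,1\}\xleftarrow{\id}\{0,1\}\hookrightarrow\mathbb R)$, which models an interval stratified by its boundary. Its EPC is equivalent to $V$. There are five functors $V\to[1]$, but only three maps $S\to\ast_{[1]}$. Similarly, $(\ast\leftarrow\emptyset\to\ast)$ has three endomorphisms and its EPC has four.
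\item Let $T$ be the same interval regarded over $V$, with one stratum for each endpoint. Both $T$ and $\ast_V$ have EPC equivalent to $V$. There is no map $\ast_V\to T$ over $\id_V$, because the two links of $\ast_V$ meet and those of $T$ do not.
\item The Warsaw circle $W$ is weakly contractible but has an essential map to $S^1$. So the space of maps $W\to S^1$ is disconnected, while $\Fun(\Sing W,\Sing S^1)$ is connected.
\end{itemize}
For linked $\infty$-groupoids the last problem does not arise, and Proposition \ref{sharp} shows that our hypotheses describe exactly the sources for which the theorem holds.

\subsubsection*{Conventions}
Posets are identified with their nerves and have depth at most $1$, meaning that they contain no chain $p<q<r$. An $\infty$-category is a quasi-category, $C^\simeq$ is its core, and $\Cinfty$ is the coherent nerve of the category of $\infty$-categories with mapping complexes $\Fun(C,C')^\simeq$. Weak equivalence means weak homotopy equivalence, and connected means non-empty and path-connected. Spaces are compactly generated and weakly Hausdorff, and their (co)fibrations are those of Hurewicz. For simplicial sets we use Kan fibrations and monomorphisms. We rely on the following standard facts.
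\begin{enumerate}
\item[(F1)] A map of bisimplicial sets which is a weak equivalence on every row, or on every column, is a weak equivalence on diagonals \cite[\S IV.1]{GJ}.
\item[(F2)] Consider diagrams $A\to B\leftarrow C$ of Kan complexes in which $C\to B$ is a Kan fibration. A termwise weak equivalence of such diagrams induces a weak equivalence of pullbacks \cite[\S 13.3]{H}.
\item[(F3)] Inner anodyne maps are categorical equivalences and are stable under products with simplicial sets. For an $\infty$-category $C$, the functor $\Fun(-,C)^\simeq$ takes monomorphisms to Kan fibrations and categorical equivalences to homotopy equivalences \cite[Ch.~3]{C}.
\item[(F4)] An $\infty$-category whose edges are all invertible is a Kan complex. A natural transformation with invertible components is invertible. A fully faithful, essentially surjective functor is a categorical equivalence \cite[Ch.~3]{C}.
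\end{enumerate}

\section{Links and inner horns}

For simplicial sets $A$ and $X$ over a poset $P$, let $\Map_P(A,X)$ be the simplicial set whose $k$-simplices form the set $\Hom_P(A\times\Delta^k,X)$ of maps over $P$.

\begin{definition}
The \emph{stratum} $X_p$ is the fibre of $X$ over $p$. For $p\le q$, the \emph{link} is $\Lk_{pq}X=\Map_P(\Delta^1,X)$, where $\Delta^1$ lies over the edge $p\le q$. A map over $P$ is a \emph{diagrammatic equivalence} if it induces weak equivalences on all strata and links.
\end{definition}

Only the links with $p<q$ need to be checked, since $\Lk_{pp}X=\Fun(\Delta^1,X_p)$ deformation retracts onto $X_p$.

Links do not commute with colimits, so we introduce a second model which does. Fix $p<q$. Let $J^m=\Delta^m\star\Delta^m$, with the first factor over $p$ and the second over $q$, and define a simplicial set $DX$ by
\[
  (DX)_m=\Hom_P(J^m,X).
\]

\begin{lemma}\label{twolinks}
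There are weak equivalences $\Lk_{pq}X\to BX\leftarrow DX$, natural in $X$.
\end{lemma}

\begin{proof}
Let $BX$ be the diagonal of the bisimplicial set $B_{m,k}=\Hom_P(J^m\times\Delta^k,X)$. We have $B_{0,\bullet}=\Lk_{pq}X$ and $B_{\bullet,0}=DX$. By (F1) it suffices to show that the degeneracy maps $B_{0,\bullet}\to B_{m,\bullet}$ and $B_{\bullet,0}\to B_{\bullet,k}$ are weak equivalences.

The first is $\Map_P(-,X)$ applied to the projection $r\colon J^m\to J^0$. The initial vertices of the two factors define a section $s$ of $r$, and the inequality $sr\le\id$ is a homotopy over $P$. So the first map is a homotopy equivalence.

The second has a retraction, given by restriction to the vertex $0$ of $\Delta^k$. Let $e$ be the resulting idempotent of $B_{\bullet,k}$. Let $I$ be the simplicial set with $I_m=\Hom(J^m,\Delta^1)$, whose simplices we write as words in $0$ and $1$. Each $\alpha\in I_m$ acts on $B_{m,k}$ by precomposition with the monotone map $(j,t)\mapsto(j,\alpha(j)\,t)$. This defines a map $I\times B_{\bullet,k}\to B_{\bullet,k}$ which is $e$ at the vertex $00$ and the identity at the vertex $11$. The edges $0001$ and $0111$ join these vertices through $01$, so $e$ is connected to the identity by two homotopies.
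\end{proof}

\begin{proposition}\label{horns}
An inner anodyne map over $P$ is inner anodyne on each stratum and is a diagrammatic equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{twolinks} it is enough to show that such a map is inner anodyne on strata and that $D$ takes it to an anodyne map. Strata and $D$ preserve colimits, because in each degree they select the simplices over one fixed simplex of $P$. So we need only consider a horn inclusion $\Lambda^n_i\subset\Delta^n$ over $P$ with $0<i<n$.

If $\Delta^n$ lies over a single element, then $D\Delta^n=\emptyset$ and both claims are clear. Otherwise $\Delta^n=\Delta^a\star\Delta^b$ is the join of its two non-empty strata. These omit the vertices $n$ and $0$ respectively, so they lie in the horn, and the inclusion is an isomorphism on strata. Moreover $D\Delta^n$ is empty unless they lie over $p$ and $q$. In that case $D\Delta^n=\Delta^a\times\Delta^b$. A simplex lies in $\Lambda^n_i$ exactly when it omits a vertex other than $i$, so
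\[
  D\Lambda^n_i=
  \begin{cases}
    (\Lambda^a_i\times\Delta^b)\cup(\Delta^a\times\partial\Delta^b), & i\le a,\\
    (\partial\Delta^a\times\Delta^b)\cup(\Delta^a\times\Lambda^b_{i-a-1}), & i>a.
  \end{cases}
\]
As $0<i<n$, we have $a\ge1$ in the first case and $b\ge1$ in the second. Thus $D\Lambda^n_i\subset D\Delta^n$ is the pushout-product of a horn inclusion and a monomorphism, which is anodyne.
\end{proof}

\begin{construction}\label{R}
We fill inner horns by the enriched small object argument. Let $R_1X$ be obtained from $X$ by attaching $\Fun(\Lambda^n_i,X)\times\Delta^n$ along the evaluation map $\Fun(\Lambda^n_i,X)\times\Lambda^n_i\to X$, for all $0<i<n$. Let $RX$ be the union of the sequence $X\subset R_1X\subset R_1R_1X\subset\cdots$. Then $RX$ is an $\infty$-category, $R$ is a simplicial functor, and $X\to RX$ is simplicially natural, inner anodyne and bijective on vertices. A map from $X$ to a poset extends uniquely to $RX$.
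\end{construction}

Call an $\infty$-category $C$ over $P$ \emph{layered} if its strata are Kan complexes. If $X$ has Kan strata, then $RX$ is layered by (F4), since each $X_p\to(RX)_p$ is an equivalence of $\infty$-categories by Proposition \ref{horns}. An edge of a layered $C$ is invertible exactly when it lies in a stratum. So by (F4), for every simplicial set $A$,
\begin{equation}\label{core}
  \Fun(A,C)^\simeq=\coprod_{A\to P}\Map_P(A,C).
\end{equation}
By (F3), applied to $C$ and to $P$, the functor $\Map_P(-,C)$ therefore takes values in Kan complexes, monomorphisms to Kan fibrations, and categorical equivalences to homotopy equivalences.

\begin{corollary}\label{whitehead}
Let $X$ and $Y$ be simplicial sets over $P$ with Kan strata. Every diagrammatic equivalence $f\colon X\to Y$ is a categorical equivalence.
\end{corollary}

\begin{proof}
By Proposition \ref{horns} we may replace $f$ by $Rf$, and so assume that $X$ and $Y$ are layered. For $p\le q$, the morphism spaces from $X_p$ to $X_q$ are the fibres of the Kan fibration $\Lk_{pq}X\to X_p\times X_q$. For $p\not\le q$ they are empty. The same holds in $Y$, so $f$ is fully faithful by (F2). It is essentially surjective because it meets every component of every stratum.
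\end{proof}

\section{Exit paths and cylinders}

\begin{definition}
A \emph{linked space} $S$ over $P$ consists of spaces $S_p$ for $p\in P$ and spans
\[
  S_p\xleftarrow{\ \pi\ }S_{pq}\xrightarrow{\ \iota\ }S_q\qquad(p<q)
\]
in which $\pi$ is a fibration and $\iota$ a cofibration. We regard $\iota$ as an inclusion, and we put $S_{pp}=S_p$ with $\pi=\iota=\id$. A \emph{linked $\infty$-groupoid} is defined in the same way using Kan complexes.
\end{definition}

The constructions of this section are made for a linked $\infty$-groupoid $S$. They apply to a linked space through its singular complex.

\begin{definition}\label{EX}
A $k$-simplex of $\EX(S)$ is a pair $(u,\gamma)$. Here $u\colon[k]\to P$ is monotone, say with $u(0)=p$ and $u(k)=q$, and $\gamma$ is a $k$-simplex of $S_q$ whose face spanned by $u^{-1}(p)$ lies in $S_{pq}$. An operator $\theta\colon[l]\to[k]$ acts by
\[
  \theta^*(u,\gamma)=
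  \begin{cases}
    (u\theta,\theta^*\gamma), & u\theta(l)=q,\\
    (u\theta,\pi\theta^*\gamma), & \text{otherwise.}
  \end{cases}
\]
\end{definition}

Since $\pi$ is a simplicial map, $\EX(S)$ is a simplicial set. It lies over $P$ and has strata $S_p$. This is \cite[Definition 3.1]{T} in the form given in \cite[Remarks 3.15 and 3.17]{T}; for $p<q$, the exit index used there is the cardinality of $u^{-1}(p)$.

\begin{example}\label{notquasi}
Let $S=(M\leftarrow L\to N)$, and let $a\ne b$ be edges of $L$ with the same target $l$ and with $\pi a=\pi b$. For instance, $a$ could be a non-constant path in a fibre of $\pi$, and $b$ constant. Writing $u$ as a word, take
\[
  d_3=(001,s_1a),\qquad d_2=(001,s_1b),\qquad d_0=(011,s_0s_0l).
\]
These faces form a horn $\Lambda^3_1\to\EX(S)$: the first two share the edge $(00,\pi a)$, and each shares the edge $(01,s_0l)$ with the third. A filler $(0011,\gamma)$ would satisfy $d_3\gamma=s_1a$ and $d_2\gamma=s_1b$ in $N$, so the initial edge of $\gamma$ would equal both $a$ and $b$. Hence $\EX(S)$ is not a quasi-category.\footnote{The proof of \cite[Theorem 3.9]{T} assumes that such a horn comes from a horn in $N$.}
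\end{example}

\begin{construction}
Let $\Cyl(S)$ be obtained from $\coprod_pS_p$ by attaching a cylinder $S_{pq}\times\Delta^1$ for each $p<q$, along $\pi$ at $0$ and along $\iota$ at $1$. It lies over $P$ and has strata $S_p$. For $p\le q$, define the \emph{constant exit loops} by
\begin{equation}\label{box}
  S_{pq}\times\Delta^1\to\EX(S),\qquad
  (\lambda,\alpha)\mapsto
  \begin{cases}
    (u,\pi\lambda), & \alpha\text{ constant at }0,\\
    (u,\iota\lambda), & \text{otherwise,}
  \end{cases}
\end{equation}
where $u$ is $\alpha$ followed by the edge $p\le q$. These maps have adjoints $\Box\colon S_{pq}\to\Lk_{pq}\EX(S)$, and they assemble to a map $\Cyl(S)\to\EX(S)$ which is the identity on strata.
\end{construction}

\begin{lemma}\label{cylinder}
For $p\le q$, the maps $S_{pq}\to\Lk_{pq}\Cyl(S)$ and $\Box\colon S_{pq}\to\Lk_{pq}\EX(S)$ are weak equivalences. The map $\Cyl(S)\to\EX(S)$ is a categorical equivalence.
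\end{lemma}

\begin{proof}
We claim that
\[
  \Lk_{pq}\Cyl(S)=\Fun(\Delta^1,S_{pq}),\qquad
  \Lk_{pq}\EX(S)=S_{pq}\times_{S_q}\Fun(\Delta^1,S_q),
\]
the latter being the paths in $S_q$ that start in $S_{pq}$. This is clear if $p=q$, so let $p<q$. The prism $\Delta^n\times\Delta^1$ is obtained by gluing its $n+1$ top simplices, each to the next, along $n$-dimensional faces. All these simplices and faces meet both ends of the prism, so the gluing conditions do not involve $\pi$. A map over $P$ from the prism to $\EX(S)$ is therefore the same as a map $\Delta^n\times\Delta^1\to S_q$ taking $\Delta^n\times\{0\}$ into $S_{pq}$. Likewise, a map over $P$ to $\Cyl(S)$ is the same as a map to $S_{pq}$. This proves the claim.

In both cases the map from $S_{pq}$ is the inclusion of the constant paths, and shrinking each path to its starting point is a deformation retraction onto them. So $\Cyl(S)\to\EX(S)$ is a diagrammatic equivalence, and Corollary \ref{whitehead} applies.
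\end{proof}

\section{Conically smooth spaces}

This section is not needed for Theorem \ref{main}. Let $X$ be a conically smooth space over $P$, and let $\Exit(X)$ be its $\infty$-category of stratified singular simplices \cite[\S A.6]{HA}. For $p<q$, the unzip construction of \cite{AFT} provides a bundle $\pi\colon L\to X_p$ of manifolds with compact fibres, and identifies an open neighbourhood of $X_p$ in $X_p\cup X_q$ with the open mapping cylinder
\[
  U=X_p\amalg_{L\times\{0\}}\bigl(L\times[0,\infty)\bigr).
\]
As in \cite[\S 5]{T}, the linked space $S_X$ has strata $X_p$ and links $L$, with $\iota$ the inclusion of $L\times\{1\}$.

\begin{theorem}\label{css}
There is an equivalence $\REX(S_X)\simeq\Exit(X)$.
\end{theorem}

\begin{proof}
The maps $L\times[0,1]\to U$ define a map $\Cyl(S_X)\to\Exit(X)$ which is the identity on strata. For $Y=U$ or $X$, let $H(Y)$ be the space of paths $\gamma$ in $Y$ with $\gamma(0)\in X_p$ and $\gamma(t)\in X_q$ for $t>0$. Then $\Lk_{pq}\Exit(X)=\Sing H(X)$. By Corollary \ref{whitehead} and Lemma \ref{cylinder}, it suffices to show that the maps $L\to H(U)\subset H(X)$ are weak equivalences. This is classical (see Quinn \cite{Q}), and we recall the argument.

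Any compact family in $H(X)$ is moved into $H(U)$ by replacing $\gamma(t)$ with $\gamma(st)$, where $s$ decreases from $1$ to a small positive number. This homotopy preserves $H(U)$, so the inclusion is a weak equivalence.

Next, let scalars act on the height coordinate $[0,\infty)$ of $U$. For $s\in[0,1]$ put $\gamma_s(t)=(t/m)\cdot\gamma(m)$, where $m=\max(s,t)$, and put $\gamma_0(0)=\gamma(0)$. The point $\gamma_s(t)$ has the same projection to $X_p$ as $\gamma(m)$ and no greater height. Since $\pi$ is proper, convergence to a point of $X_p$ is detected by projection and height, so the formula is continuous at $m=0$ too. It is a deformation retraction of $H(U)$ onto the space of rays $t\mapsto t\cdot x$, which is $L\times(0,\infty)\simeq L$.
\end{proof}

\section{Functoriality}

In this section $S$ and $T$ lie over posets $P$ and $Q$. They are either both linked spaces or both linked $\infty$-groupoids.

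\subsection{Maps of linked spaces}

A \emph{map} $\phi\colon S\to T$ over a monotone map $\Phi\colon P\to Q$ is a family of maps $\phi_{pq}\colon S_{pq}\to T_{\Phi p,\Phi q}$, for $p\le q$, which commute with $\pi$ and $\iota$. Let $\Hom_\Phi(S,T)$ be the simplicial set whose $n$-simplices are the maps $S\times\Delta^n\to T$ over $\Phi$. The product is taken termwise, using the topological simplex in the case of spaces. Put
\[
  \Hom(S,T)=\coprod_{\Phi\colon P\to Q}\Hom_\Phi(S,T).
\]
For linked spaces this is the singular complex of the space of maps of \cite[\S 6.1]{T}.

A map $\phi$ acts on exit paths by $(u,\gamma)\mapsto(\Phi u,\phi_{qq}\gamma)$. Since $\phi$ commutes with $\pi$ and $\iota$, this is a simplicial map and it commutes with the constant exit loops \eqref{box}. Definition \ref{EX} makes sense without the Kan conditions, and $\EX(S\times\Delta^n)=\EX(S)\times\Delta^n$. So $\EX$ is a simplicial functor, namely that of \cite[Construction 6.11]{T}. Composing with $R$, we obtain maps
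\begin{equation}\label{comparison}
  \Hom_\Phi(S,T)\to\Map_Q\bigl(\REX(S),\REX(T)\bigr),
\end{equation}
where $\REX(S)$ lies over $Q$ by means of $\Phi$. By \eqref{core} they combine to a map
\begin{equation}\label{total}
  \Hom(S,T)\to\Fun\bigl(\REX(S),\REX(T)\bigr)^\simeq .
\end{equation}

\begin{definition}
We call $S$ \emph{cofibrant} if $\coprod_{p<q}S_{pq}\to S_q$ is a cofibration for each $q$ and, in the case of spaces, all strata and links have the homotopy type of CW complexes. We call $S$ \emph{refined} if its strata are connected and its links are non-empty.
\end{definition}

Let $\LS$ be the coherent nerve of the simplicial category of refined cofibrant objects.

\subsection{Fully-faithfulness}

\begin{theorem}\label{main}
Let $S$ be cofibrant and $T$ arbitrary. Then \eqref{comparison} is a weak equivalence of Kan complexes for every $\Phi$. If $S$ is also refined, then so is \eqref{total}. In particular, $\REX\colon\LS\to\Cinfty$ is fully faithful.
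\end{theorem}

\begin{proof}
Put $C=\REX(T)$, which is layered. By Lemma \ref{cylinder}, the map $\Cyl(S)\to\REX(S)$ is a categorical equivalence. For the first claim it therefore suffices to show that the restriction
\[
  \rho\colon\Hom_\Phi(S,T)\to\Map_Q(\Cyl(S),C)
\]
of \eqref{comparison} is a weak equivalence.

For $p<q$, the constant exit loops of $T$ and the inclusion $\EX(T)\subset C$ give a map of spans
\begin{equation}\label{spans}
  (T_{\Phi p}\leftarrow T_{\Phi p,\Phi q}\to T_{\Phi q})
  \longrightarrow
  (C_{\Phi p}\leftarrow\Lk_{\Phi p,\Phi q}C\to C_{\Phi q}),
\end{equation}
with $\Sing$ understood in the case of spaces. By Lemma \ref{cylinder} and Proposition \ref{horns} it is a termwise weak equivalence. In both spans the left leg is a fibration. By adjunction, a map $\Cyl(S)\to C$ over $Q$ is a family of maps $S_p\to C_{\Phi p}$ and $S_{pq}\to\Lk_{\Phi p,\Phi q}C$ which commute with the legs. Since constant exit loops are natural, $\rho$ is postcomposition with \eqref{spans}.

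Write $[A,B]$ for $\Fun(A,B)$, or for the singular complex of the mapping space if $A$ and $B$ are spaces. Whenever $p<q$, the element $p$ is minimal and $q$ is not. So the source and the target of $\rho$ are each the limit of a diagram of Kan complexes
\begin{multline*}
  \prod_{p\text{ minimal}}[S_p,Z_p]\longrightarrow
  \prod_{p<q}[S_{pq},Z_p]\twoheadleftarrow
  \prod_{p<q}[S_{pq},Z_{pq}]\\
  \longrightarrow\prod_{p<q}[S_{pq},Z_q]\twoheadleftarrow
  \prod_{q\text{ not minimal}}[S_q,Z_q],
\end{multline*}
where $Z_p\leftarrow Z_{pq}\to Z_q$ stands for the source or the target of \eqref{spans}, respectively. The two leftward arrows are Kan fibrations: the first because $Z_{pq}\to Z_p$ is a fibration, and the second because $S$ is cofibrant.

The map between the two diagrams is a termwise weak equivalence. In the case of spaces this also uses the map $[A,B]\to\Fun(\Sing A,\Sing B)$. That map is precomposition with $\lvert\Sing A\rvert\to A$, which is a homotopy equivalence when $A$ has CW homotopy type. Each limit is formed by two successive pullbacks along the leftward arrows. Applying (F2) twice shows that $\rho$ is a weak equivalence of Kan complexes.

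Finally, let $S$ be refined. A map $\EX(S)\to Q$ is constant on each of the connected Kan complexes $S_p$, so it is induced by a unique function $\Phi\colon P\to Q$. This function is monotone, because a point of $S_{pq}$ gives an edge from $S_p$ to $S_q$. By \eqref{core}, the map \eqref{total} is then the disjoint union of the maps \eqref{comparison}. The last assertion follows because the coherent nerve of a locally Kan category has the given mapping complexes as its morphism spaces, up to natural equivalence \cite{HK}.
\end{proof}

\begin{remark}\label{omit}
If $\EX(T)$ is a quasi-category, then $\EX(T)\to\REX(T)$ is an equivalence of $\infty$-categories. The maps
\[
  \Fun(\EX(S),\EX(T))^\simeq\to\Fun(\EX(S),\REX(T))^\simeq
  \leftarrow\Fun(\REX(S),\REX(T))^\simeq
\]
are then homotopy equivalences under $\Hom(S,T)$, so the theorem holds with $R$ omitted.
\end{remark}

\subsection{Necessity of the hypotheses}

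\begin{proposition}\label{sharp}
Let $S$ be a linked $\infty$-groupoid such that \eqref{total} is a weak equivalence for every $T$. Then $S$ is refined and cofibrant.
\end{proposition}

\begin{proof}
Let $P'$ be the set of components of the strata of $S$. Put $c<c'$ if some vertex $l$ of a link $S_{pq}$, with $p<q$, has $\pi l\in c$ and $\iota l\in c'$. This is a poset of depth at most $1$. For $T=\ast_Q$ as in \S\ref{counter}, the map \eqref{total} is equivalent to the map of sets $\Hom(P,Q)\to\Hom(P',Q)$ induced by the projection $P'\to P$. It is a bijection for all $Q$, so $P'\to P$ is an isomorphism by the Yoneda lemma. This says that $S$ is refined.

Now let $E$ be the nerve of the indiscrete groupoid on the set $P$. Form $T$ from $S$ by replacing $S_q$ with $S_q\times E$ for each non-minimal $q$, and by embedding $S_{pq}$ as $S_{pq}\times\{p\}$. The projection $T\to S$ is a termwise weak equivalence. By Lemma \ref{cylinder} and Corollary \ref{whitehead}, it induces an equivalence $\REX(T)\to\REX(S)$ over $P$. By hypothesis, an inverse is induced up to homotopy by a map $S\to T$, which must lie over $\id_P$. The links entering $T_q$ are pairwise disjoint, hence so are those entering $S_q$. Thus $S$ is cofibrant.
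\end{proof}

\end{document}
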